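\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Id}{\mathcal{S}}
\newcommand{\dd}{\bar d}
\newcommand{\uple}[1]{{\langle #1 \rangle}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]

\title{Binary representations of computable probability spaces\\ by the digits of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hoyrup and Rojas that every computable probability space has a binary representation, and is therefore isomorphic to the Cantor space with a computable measure. A point is represented by the ordinary binary digits of its truncated distances to the ideal points, all shifted by one computable real. No cell decomposition is needed, and the whole statement is obtained, including surjectivity and density. We also write the universal uniform randomness test as an explicit series.
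\end{abstract}

\section{Introduction}

Martin-L\"of's notion of randomness \cite{ML} concerns binary sequences. It applies to real numbers because the base-two numeral system identifies the unit interval with the Cantor space, computably and up to a null set. In a general metric space one has to find a substitute for this numeral system.

G\'acs \cite{Gacs} worked with encodings obtained by cutting the space into cells, assuming that a suitable one exists. Hoyrup and Rojas \cite[Theorem 5.1.1]{HR} removed the assumption: every computable metric space with a computable probability measure has a \emph{binary representation}. Their proof has two stages. The computable Baire category theorem first provides a basis of almost decidable balls. These balls then generate a tree of cells, and a sequence is decoded by intersecting the closures of the cells along its branch. To describe the domain of the decoding map, they introduce witnesses, which certify that a cell is small and non-empty. To show that the map is onto, they build a branch by induction, using the density of the union of each ball with its exterior.

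G\'acs, Hoyrup and Rojas \cite[Section 3]{GHR} later found the radii of the balls by an elementary trisection argument, and referred to \cite{HR} for the second stage. Rute \cite{Rute} studied cell decompositions up to null sets, without the density requirement. The simplest proof of the full theorem known to us is the trisection of \cite{GHR} followed by the cell argument of \cite{HR}.

In this article the cell argument is eliminated. Let $(s_i)$ be the ideal points and let $t$ be a suitable computable real. We call a binary sequence an expansion of $x$ when
\begin{center}
\emph{for every $i$, its $i$-th row is a base-two expansion of $\min\{d(x,s_i),\tfrac12\}+t$.}
\end{center}
The required properties can then be read off the definition:
\begin{itemize}
\item every point has an expansion, because every number in $[0,1]$ has one;
\item the expansion is unique when none of these numbers is dyadic;
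\item the expansions form a $\Pi^0_2$-set, because the triangle inequality, together with having infimum zero, characterizes the lists of distances.
\end{itemize}
The single number $t$ replaces the dense sequence of radii. Trisection is applied once to find it, and gives full measure and density together.

The ingredients have the following origins. Embedding a Polish space as a $G_\delta$ subset of the Hilbert cube by means of distances is classical \cite[Theorem 4.14]{Kechris}; for the computable embedding see \cite[Fact 2.11]{AH}. Passing from the cube to binary digits is a textbook route to the Borel isomorphism theorem \cite[Section 13.1]{Dudley}. The inequalities of Lemma \ref{distances} are Kat\v{e}tov's \cite{Katetov}. Shifting a grid away from the mass of a measure is a familiar device, and the way we compute the shift, by trisection for a mixture of image measures, is taken from \cite{GHR}. Our contribution is to combine these so that the theorem follows at full strength without cells.

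Section \ref{basic} fixes the language. Section \ref{measures} proves two routine facts about computable measures, which the earlier proof also uses, so that we depend on no lemma of \cite{HR}. Section \ref{cps} contains the new proof. Section \ref{randomness}, which is independent of it, treats the other result announced in the abstract of \cite{HR}, the existence of a universal uniform test.

\section{Basic definitions}\label{basic}

\subsection{Computable metric spaces}

\begin{definition}
A \defin{computable metric space} $\X=(X,d,\Id)$ consists of a complete metric space $(X,d)$ and a dense set $\Id=\{s_i:i\in\N\}$ of \defin{ideal points} whose mutual distances $d(s_i,s_j)$ are uniformly computable.
\end{definition}

A \defin{description} of $x$ is a sequence of ideal points $(x_n)$ tending to $x$ with $d(x_n,x_{n+1})<2^{-n}$. A point is \defin{computable} if it has a recursive description. A function $f$ is \defin{computable on} $D$ if one oracle algorithm turns every description of every $x\in D$ into a description of $f(x)$. The distance function is computable.

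The Cantor space $2^\omega$ has the metric $2^{-\min\{n:\,\omega_n\neq\omega'_n\}}$ and the ideal points $w000\ldots$, where $w$ is a finite word. Describing a sequence amounts to giving its bits. We write $[w]$ for the cylinder of $w$, and fix a computable bijection $\uple{\cdot,\cdot}:\N^2\to\N$.

\subsection{Open sets}

An \defin{ideal ball} is an open ball $B(s_i,q)$ of positive rational radius. An \defin{r.e.\ open set} is the union of a recursively enumerable family of ideal balls. A \defin{$\boldsymbol{\Pi^0_2}$-set} is the intersection of a sequence of uniformly r.e.\ open sets.

We use freely the standard fact that a set is r.e.\ open exactly when membership in it can be semi-decided from a description \cite{BP}. This holds uniformly and relative to any oracle. In particular, r.e.\ open sets are uniformly closed under finite intersections, r.e.\ unions, and preimages by total computable functions.

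\section{Computing with probability measures}\label{measures}

\subsection{Measures as points and as valuations}

Let $A^\epsilon=\{x:d(x,A)<\epsilon\}$. The space $\M(X)$ of Borel probability measures on $X$ carries the Prokhorov metric
\[
\rho(\mu,\nu)=\inf\{\epsilon>0:\mu(A)\leq\nu(A^\epsilon)+\epsilon\text{ for all Borel sets }A\}.
\]
Its ideal points are the measures with rational weights on finitely many ideal points of $X$. A \defin{computable measure} is a computable point of this computable metric space \cite{Gacs,HR}. The next two lemmas are known \cite[Section 4.2]{HR}, and the first is proved as it is there.

\begin{lemma}\label{valuation}
From a description of $\mu$ and an enumeration of ideal balls with union $U$, one can lower semi-compute $\mu(U)$.
\end{lemma}

\begin{proof}
The description gives ideal measures $\mu_n$ with $\rho(\mu_n,\mu)<2^{-n}$. Let $U_n$ be the union of the balls $B(s,q-2^{-n})$, where $B(s,q)$ is enumerated within $n$ steps. The sets $U_n$ increase to $U$. The $2^{-n}$-neighbourhood of $U_{n-1}$ lies in $U_n$, and that of $U_n$ lies in $U$. Hence
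\[
\mu(U_{n-1})-2^{-n}\leq\mu_n(U_n)\leq\mu(U)+2^{-n},
\]
and so $\mu(U)=\sup_n(\mu_n(U_n)-2^{-n})$. Each $\mu_n(U_n)$ is lower semi-computed by enumerating the atoms of $\mu_n$ that lie in $U_n$.
\end{proof}

\begin{lemma}\label{cantor}
A probability measure $\nu$ on $2^\omega$ is computable if the numbers $\nu([w])$ are uniformly lower semi-computable.
\end{lemma}

\begin{proof}
The numbers $\nu([w])$ with $|w|=n$ add up to $1$, so they are uniformly computable. Compute a rational probability vector $(p_w)_{|w|=n}$ with $\sum_w|p_w-\nu([w])|<2^{-n}$, and let $\nu_n$ give weight $p_w$ to $w000\ldots$. For $\epsilon=2^{1-n}$, every cylinder of length $n$ that meets a set $A$ lies in $A^\epsilon$. Thus $\rho(\nu,\nu_n)\leq 2^{1-n}$.
\end{proof}

\section{Computable probability spaces}\label{cps}

\subsection{Generalized binary representations}

The following notions are those of \cite[Section 5]{HR}. A \defin{computable probability space} $(\X,\mu)$ is a computable metric space with a computable probability measure. A \defin{morphism} between two such spaces is a measure-preserving map that is defined and computable on a $\Pi^0_2$-set of measure one. An \defin{isomorphism} is a pair of morphisms in opposite directions, each of whose two composites is the identity wherever it is defined.

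\begin{definition}
Let $\mu_\delta$ be a computable probability measure on $2^\omega$ and let $\delta:(2^\omega,\mu_\delta)\to(\X,\mu)$ be a morphism. Call $\omega$ an \defin{expansion} of $x$ if $\delta(\omega)=x$. The pair $(\delta,\mu_\delta)$ is a \defin{binary representation} if
\begin{itemize}
\item every point of $X$ has an expansion;
\item there is a dense $\Pi^0_2$-set $D\subseteq X$ with $\mu(D)=1$, each point of which has exactly one expansion;
\item the map sending $x\in D$ to its expansion is computable.
\end{itemize}
\end{definition}

\begin{theorem}[Hoyrup and Rojas]\label{main}
Each computable probability space $(\X,\mu)$ admits a binary representation. In particular, it is isomorphic to $2^\omega$ with a computable measure.
\end{theorem}

The proof takes the rest of this section. We use the metric $\dd=\min\{d,\frac12\}$, which agrees with $d$ wherever $\dd<\frac12$. The first lemma recognizes the lists of distances, and does not involve the measure.

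\begin{lemma}\label{distances}
A real sequence $(u_i)$ has the form $(\dd(x,s_i))_i$ for some $x\in X$ if and only if
\begin{enumerate}
\item[\rm(a)] $|u_j-\dd(s_i,s_j)|\leq u_i$ for all $i,j$;
\item[\rm(b)] for every $n$ there is an index $i_n$ with $u_{i_n}<2^{-n-2}$.
\end{enumerate}
In that case $x$ is unique, and any choice of the $i_n$ gives a description $(s_{i_n})_n$ of $x$.
\end{lemma}

\begin{proof}
The conditions are necessary, by the triangle inequality and the density of $\Id$. Conversely, they give
\[
\dd(s_{i_n},s_{i_{n+1}})\leq u_{i_n}+u_{i_{n+1}}<2^{-n-1}.
\]
The same bound then holds for $d$, so by completeness $(s_{i_n})_n$ describes a point $x$. Taking $i=i_n$ in (a) and letting $n\to\infty$ gives $u_j=\dd(x,s_j)$. Any point with these distances is the limit of $(s_{i_n})_n$, hence equals $x$.
\end{proof}

The second lemma moves the distances away from the dyadic rationals.

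\begin{lemma}\label{shift}
There is a computable $t\in[0,\frac12]$ such that the set
\[
D=\{x\in X:\text{none of the numbers }\dd(x,s_i)+t\text{ is a dyadic rational}\}
\]
has $\mu$-measure one and contains every ideal point.
\end{lemma}

\begin{proof}
List effectively as $g_0,g_1,\ldots$ the functions $x\mapsto q-\dd(x,s_i)$, with $q$ dyadic and $i\in\N$. Thus $X\setminus D=\bigcup_k g_k^{-1}(\{t\})$. Define probability measures $\nu$ on $X$ and $\lambda$ on $\R$ by
\[
\nu(A)=\tfrac12\mu(A)+\sum_{j:\,s_j\in A}2^{-j-2},
\qquad
\lambda(E)=\sum_k 2^{-k-1}\,\nu\bigl(g_k^{-1}(E)\bigr).
\]
It suffices to compute a $t$ with $\lambda(\{t\})=0$. Indeed $\nu(X\setminus D)=0$ follows, and a $\nu$-null set is $\mu$-null and contains no ideal point.

By Lemma \ref{valuation}, $\nu$ and hence $\lambda$ are uniformly lower semi-computable on r.e.\ open sets. So for closed rational intervals $I$, the number $\lambda(I)=1-\lambda(\R\setminus I)$ is uniformly upper semi-computable. Start from $I_0=[0,\frac12]$, and suppose that $\lambda(I_n)<2^{1-n}$, as is true for $n=0$. The first and last closed thirds of $I_n$ are disjoint, so one of them has measure less than $2^{-n}$. Test both in parallel and let $I_{n+1}$ be the first to pass. The common point $t$ of the $I_n$ is computable, and $\lambda(\{t\})=0$.
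\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t$ and $D$ from Lemma \ref{shift}, and put
\[
f_i(x)=\dd(x,s_i)+t,
\qquad
\beta_i(\omega)=\sum_{k\geq0}\omega_{\uple{i,k}}\,2^{-k-1}.
\]
These are uniformly computable functions with values in $[0,1]$, on $X$ and on $2^\omega$ respectively. Define
\[
\delta(\omega)=x\quad\Longleftrightarrow\quad\beta_i(\omega)=f_i(x)\text{ for all }i.
\]

\medskip\noindent\textbf{Decoding.}
Apply Lemma \ref{distances} to $u_i(\omega)=\beta_i(\omega)-t$. It shows that $\delta$ is single-valued, and that its domain is the $\Pi^0_2$-set
\[
D_\delta=\bigcap_{i,j,n}\bigl\{\omega:|u_j(\omega)-\dd(s_i,s_j)|<u_i(\omega)+2^{-n}\bigr\}
\ \cap\ \bigcap_n\bigcup_i\bigl\{\omega:u_i(\omega)<2^{-n-2}\bigr\}.
\]
It also shows that searching for the indices $i_n$ computes $\delta$ on $D_\delta$.

\medskip\noindent\textbf{Encoding.}
An expansion of $x$ is just a choice, for each $i$, of a base-two expansion of $f_i(x)\in[0,1]$. So every $x$ has an expansion, and every $x\in D$ has exactly one, which we call $b(x)$. For $a\in\{0,1\}$, consider the uniformly r.e.\ open sets
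\[
W^a_{\uple{i,k}}=\bigl\{x:\ 2m+a<2^{k+1}f_i(x)<2m+a+1\text{ for some }m\in\Z\bigr\}.
\]
Then $D=\bigcap_n(W^0_n\cup W^1_n)$ is a $\Pi^0_2$-set. It is dense and has measure one by Lemma \ref{shift}. For $x\in D$ we have $b(x)_n=a$ if and only if $x\in W^a_n$, so $b$ is computable on $D$.

\medskip\noindent\textbf{The measure.}
Let $\mu_\delta=\mu\circ b^{-1}$. Since $\mu(D)=1$, this is a probability measure with
\[
\mu_\delta([w])=\mu\Bigl(\bigcap_{n<|w|}W_n^{w_n}\Bigr),
\]
so it is computable by Lemmas \ref{valuation} and \ref{cantor}. As $\delta\circ b$ is the identity of $D$, every Borel set $A\subseteq X$ satisfies
\[
\mu_\delta(\delta^{-1}(A))=\mu(A\cap D)=\mu(A).
\]
Thus $\delta$ preserves the measure, and $A=X$ gives $\mu_\delta(D_\delta)=1$. This proves that $(\delta,\mu_\delta)$ is a binary representation.

Finally, $b$ is a morphism by the definition of $\mu_\delta$, and $b\circ\delta$ is the identity on $\delta^{-1}(D)$ by uniqueness of expansions. So $(\delta,b)$ is an isomorphism.
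\end{proof}

\begin{remark}
The basis of almost decidable balls from which \cite{HR} starts is now a by-product. Take the balls $B(s_i,q-t)$ with $q$ dyadic and $0<q-t<\frac12$. Their spheres avoid $D$. Hence each ball and its exterior $\{x:d(x,s_i)>q-t\}$ are disjoint r.e.\ open sets whose union is dense and has measure one.
\end{remark}

\section{Algorithmic randomness}\label{randomness}

The consequences for random points drawn in \cite[Section 6.2]{HR} are stated for arbitrary binary representations, so they apply to the one above. We end with the theorem of \cite{HR} on arbitrary measures. Its known proof is already short: approximate every candidate test by bounded continuous functions, stop the approximation before its integral gets too large, and add up the results (see \cite[Section 6.1]{HR} and \cite[Theorem 7.28]{BGHRS}). We keep this outline, but replace the stopping rule by a telescoping weight, as in the Abel--Dini theorem on series \cite{Knopp}. The gain here is modest: the test is given by a formula.

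\subsection{A universal uniform test}

Give $Y=\M(X)\times X$ the maximum metric $d_Y$. A function $Y\to[0,\infty]$ is \defin{lower semi-computable} if it is the supremum of an r.e.\ family of step functions $q\,1_{B(c,r)}$, where $q$ is a positive rational and $B(c,r)$ is an ideal ball. The empty supremum is $0$. A \defin{uniform test} is such a function $T$ with $\int T(\mu,x)\,d\mu(x)\leq1$ for every $\mu$.

\begin{theorem}[Hoyrup and Rojas]
On any computable metric space there is a uniform test $T_u$ such that every uniform test $T$ satisfies $T_u\geq c_T\,T$ for some constant $c_T>0$.
\end{theorem}

\begin{proof}
Let $H_i$ be the supremum of the $i$-th r.e.\ family of step functions. Let $h_{i,k}(y)$ be the maximum of $0$ and of the numbers $\min\{q,\,k(r-d_Y(y,c))\}$, over the step functions $q\,1_{B(c,r)}$ enumerated in that family within $k$ steps. The $h_{i,k}$ are uniformly computable, and increase with $k$ from $h_{i,0}=0$ to $H_i$. Each has an integer bound $M$ computable from $i$ and $k$.

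The functions $a_{i,k}(\mu)=1+\int h_{i,k}(\mu,x)\,d\mu(x)$ are uniformly computable. Indeed, both for $h=h_{i,k}$ and for $h=M-h_{i,k}$,
\[
\int h(\mu,x)\,d\mu(x)=\sup_{N\geq1}\frac1N\sum_{j=1}^{MN}\mu\bigl(\{x:h(\mu,x)>j/N\}\bigr),
\]
and Lemma \ref{valuation} lower semi-computes this from a description of $\mu$. Set
\[
T_u(\mu,x)=\sum_i2^{-i-1}\sum_k\frac{h_{i,k+1}(\mu,x)-h_{i,k}(\mu,x)}{a_{i,k}(\mu)\,a_{i,k+1}(\mu)}.
\]
This is a series of non-negative, uniformly computable functions, so it is lower semi-computable. The $k$-th term of the inner sum has integral $1/a_{i,k}(\mu)-1/a_{i,k+1}(\mu)$. Hence each inner sum has integral at most $1$, and $T_u$ is a uniform test. If $H_i$ is a uniform test, then $a_{i,k}\leq2$ for all $k$, so $T_u\geq2^{-i-3}H_i$.
\end{proof}

\end{document}
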